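\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathfrak h}

\title[A Perron approach to quasistatic debonding]{A Perron approach to the quasistatic evolution of debonding models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Maggiorelli, Riva, and Tolotti on the existence of energetic solutions for the debonding of an adhesive membrane. Globally stable sets are closed under countable intersections, so there is a least non-decreasing evolution of stable sets. A single barrier shows that this evolution satisfies the energy balance. The argument needs no time discretisation or other approximation of the evolution, and it selects a canonical solution, the one with the smallest debonded region at every time.
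\end{abstract}

\maketitle
\tableofcontents

\renewcommand{\theequation}{I.\arabic{equation}}
\section*{Introduction}

An energetic solution of a rate-independent system is a trajectory of globally stable states along which energy is balanced \cite{MT,MR}. Such solutions are usually obtained by solving a sequence of incremental minimum problems and letting the time-step vanish. For evolutions of sets this limit is delicate, since a weak limit of characteristic functions need not describe a set.

This difficulty arises in the debonding of an adhesive membrane. The membrane occupies a domain $\Omega\subseteq\mathbb R^d$, is glued to a substrate with toughness $\kappa$, and is lifted along $\Gamma\subseteq\partial\Omega$ by a displacement $w(t)\ge0$. Given a boundary value $\eta$ and a debonded region $A$, the sum of the elastic and the dissipated energy is
\[
\G(\eta,A)=\inf\Big\{\frac12\int_\Omega|\nabla v|^2\,dx:\ v=\eta\text{ on }\Gamma,\ v=0\text{ outside }A\Big\}+\int_A\kappa\,dx.
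\]
One looks for a non-decreasing family of sets $A(t)$, starting from a given $A_0$, such that
\begin{equation}\label{eq:intro}
\begin{cases}
\G(w(t),A(t))\le\G(w(t),X)\qquad\text{for all }X\supseteq A(t),\\[1mm]
\displaystyle\G(w(t),A(t))=\G(w(0),A_0)+\int_0^tP(\tau)\,d\tau,
\end{cases}
\end{equation}
where $P$ is the power of the loading.

Bucur, Buttazzo, and Lux \cite{BBL} solved a relaxed problem of this kind among capacitary measures. Existence among open sets is due to Maggiorelli, Riva, and Tolotti \cite{MRT}, who rewrote \eqref{eq:intro} as a one-phase free boundary problem. They run a Minimizing Movements scheme, gain compactness from the Lipschitz estimate of Alt and Caffarelli \cite{AC} and from a theorem of Helly's type, recover an open set from a weak$^*$ limit, and pass stability to the limit. One energy inequality then comes from the scheme, and the other from an approximation of Bochner integrals by Riemann sums. A second proof, for $A_0$ containing a neighbourhood of $\Gamma$, was given by Riva \cite{R} through a limit of cohesive models. It also uses Helly's theorem, together with several results of \cite{MRT}.

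Here we obtain the solution directly, as in Perron's method: it is \emph{the least non-decreasing family starting from $A_0$ which satisfies the first line of \eqref{eq:intro}}. The main observation is that minimality forces the second line. Indeed, if $s<t$ and $\zeta$ lies above $w$ throughout $[s,t]$, then
\begin{equation}\label{eq:two}
\G(w(s),A(s))\le\G(w(s),A(t))\qquad\text{and}\qquad\G(\zeta,A(t))\le\G(\zeta,A(s)).
\end{equation}
The first inequality is stability. If the second failed, we could cut the evolution with a minimiser of $\G(\zeta,\cdot)$ and obtain a smaller one. Since $\zeta$ can be chosen close to $w(s)$, the two inequalities determine the time derivative of the energy. In this way none of the steps listed above is needed. The proof uses only textbook facts on Sobolev spaces, integration, and harmonic functions.

Several ingredients are borrowed. The formulation in terms of displacements is that of \cite{MRT}. Stable sets are analogous to the minimizing hulls of Huisken and Ilmanen \cite{HI}, and are closed under intersection for the same reason. In a related droplet model, Collins and Feldman \cite{CF} use the max--min identity behind Lemma~\ref{lem:sub} to classify Minimizing Movements, and Feldman, Kim, and Po\v z\'ar \cite{FKP} define evolutions by Perron's method for viscosity solutions. Both papers assume a piecewise monotone forcing, and the evolutions of \cite{FKP} are in general not energetic solutions. Minimality with respect to an order on trajectories also appears in Stefanelli's characterisation of rate-independent evolutions \cite{S}. What we believe to be new is the derivation of the energy balance from \eqref{eq:two}, for a loading with no monotonicity.

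\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:prel} contains three elementary facts about $\G$. The model and the theorem are stated in Section~\ref{sec:setting}. Section~\ref{sec:stable} deals with stable sets at a fixed time. In Section~\ref{sec:constr} we define the least stable evolution and prove its energy balance.

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\section{Notations and preliminaries}\label{sec:prel}

Throughout, $\Omega\subseteq\mathbb R^d$ is a bounded connected open set with Lipschitz boundary, $\Gamma\subseteq\partial\Omega$ satisfies $\mathcal H^{d-1}(\Gamma)>0$, and $\kappa\in L^\infty(\Omega)$ is non-negative. A \emph{set} is a measurable subset of $\Omega$. As in \cite{MRT}, inclusions and equalities of sets are understood up to Lebesgue null sets. We write
\[
\langle u,v\rangle:=\int_\Omega\nabla u\cdot\nabla v\,dx,\quad \|v\|:=\langle v,v\rangle^{1/2},\quad D(v):=\tfrac12\|v\|^2,\quad \mu(A):=\int_A\kappa\,dx.
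\]
For $\eta\in H^1(\Omega)$ and a set $A$, let
\begin{align*}
H^1_{\Gamma,\eta}(\Omega)&:=\{v\in H^1(\Omega):\ v=\eta\text{ on }\Gamma\},\\
H^1_{\Gamma,\eta}(\Omega,A)&:=\{v\in H^1_{\Gamma,\eta}(\Omega):\ v=0\text{ a.e.\ in }\Omega\setminus A\},
\end{align*}
and let $\mathcal O_{\Gamma,\eta}$ be the class of open sets $A$ for which the latter space is non-empty. With the convention $\inf\emptyset=+\infty$, we put
\[
\E(\eta,A):=\inf\{D(v):\ v\in H^1_{\Gamma,\eta}(\Omega,A)\},\qquad \G(\eta,A):=\E(\eta,A)+\mu(A).
\]
Note that $\E(\eta,\cdot)$ is non-increasing. When $\E(\eta,A)$ is finite, Poincar\'e's inequality and the projection theorem provide a unique minimiser $\h_{A,\eta}$, and
\begin{equation}\label{eq:EL}
\langle\h_{A,\eta},\phi\rangle=0\qquad\text{for all }\phi\in H^1_{\Gamma,0}(\Omega,A).
\end{equation}
If $\eta\ge0$ then $\h_{A,\eta}\ge0$, because its positive part is also a minimiser.

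The first lemma expresses that $\E$ is quadratic in the boundary value.

\begin{lemma}\label{lem:quad}
Let $\eta,z\in H^1(\Omega)$ vanish outside $A$, and let $B\supseteq A$. Then
\begin{gather}
0\le\G(\eta+z,A)-\G(\eta,A)-\langle\h_{A,\eta},z\rangle\le D(z),\label{eq:taylor}\\
D(\h_{A,\eta}-\h_{B,\eta})=\E(\eta,A)-\E(\eta,B).\label{eq:pyth}
\end{gather}
\end{lemma}

\begin{proof}
The elements of $H^1_{\Gamma,\eta+z}(\Omega,A)$ are the sums $\h_{A,\eta}+\phi$ with $\phi\in H^1_{\Gamma,z}(\Omega,A)$, and $\langle\h_{A,\eta},\phi\rangle=\langle\h_{A,\eta},z\rangle$ by \eqref{eq:EL}. Expanding the square, we see that the middle term of \eqref{eq:taylor} equals $\E(z,A)$, which lies in $[0,D(z)]$. Identity \eqref{eq:pyth} holds because $\langle\h_{B,\eta},\h_{A,\eta}-\h_{B,\eta}\rangle=0$, again by \eqref{eq:EL}.
\end{proof}

The next two lemmas give submodularity and lower semicontinuity of $\G$.

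\begin{lemma}\label{lem:sub}
If $\eta,\zeta\in H^1(\Omega)$ and $0\le\eta\le\zeta$, then for all sets $A,B$
\[
\G(\eta,A\cap B)+\G(\zeta,A\cup B)\le\G(\eta,A)+\G(\zeta,B).
\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. The functions $u=\h_{A,\eta}$ and $v=\h_{B,\zeta}$ are non-negative, so $\min\{u,v\}\in H^1_{\Gamma,\eta}(\Omega,A\cap B)$ and $\max\{u,v\}\in H^1_{\Gamma,\zeta}(\Omega,A\cup B)$. Their Dirichlet energies add up to $D(u)+D(v)$, and $\mu(A\cap B)+\mu(A\cup B)=\mu(A)+\mu(B)$.
\end{proof}

\begin{lemma}\label{lem:lsc}
Let $\eta\in H^1(\Omega)$. Every sequence of sets $A_n$ has a subsequence whose lower limit $A:=\bigcup_j\bigcap_{k\ge j}A_{n_k}$ satisfies $\G(\eta,A)\le\liminf_n\G(\eta,A_n)$.
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. Choose a subsequence which realises it and along which $\h_{A_{n_k},\eta}\to v$ weakly in $H^1(\Omega)$ and almost everywhere. A point outside $A$ lies outside infinitely many $A_{n_k}$, hence $v\in H^1_{\Gamma,\eta}(\Omega,A)$. The claim follows from the weak lower semicontinuity of $D$ and from Fatou's lemma for $\mu$.
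\end{proof}

\section{Setting and main result}\label{sec:setting}

Given a non-negative $\eta\in H^1(\Omega)$, we call a set $A$ \emph{$\eta$-stable} if
\[
\G(\eta,A)\le\G(\eta,X)\qquad\text{for every set }X\supseteq A.
\]
The choice $X=\Omega$ shows that $\G(\eta,A)$ is then finite. The data of the problem are a loading $w$ and an initial region $A_0$ such that
\begin{equation}\label{eq:data}
w\in AC([0,T];H^1(\Omega)),\qquad w\ge0,\qquad A_0\text{ is open and $w(0)$-stable}.
\end{equation}
For the energy balance we need the same hypothesis as \cite{MRT}:
\begin{equation}\label{eq:safe}
\begin{gathered}
\text{there is a non-negative }\overline w\in AC([0,T];H^1(\Omega))\text{ with}\\
\overline w(t)\in H^1_{\Gamma,w(t)}(\Omega,A_0)\text{ for all }t\in[0,T].
\end{gathered}
\end{equation}
We also recall their notion of solution.

\begin{defi}\label{def:DES}
For a map $t\mapsto u(t)$ from $[0,T]$ to $C^0(\Omega)$, consider the open sets
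\[
A_{u(t)}:=A_0\cup\bigcup_{s\in[0,t]}\{u(s)>0\}.
\]
The map is a \emph{displacement energetic solution} if it has the following four properties.
\begin{itemize}
\item[\textup{(CO)}] $u(t)\in H^1_{\Gamma,w(t)}(\Omega)\cap C^0(\Omega)$ for every $t$.
\item[\textup{(ID)}] $u(0)=\h_{A_0,w(0)}$.
\item[\textup{(GS)}] $D(u(t))\le D(v)+\mu(\{v>0\}\setminus A_{u(t)})$ for every $t$ and every $v\in H^1_{\Gamma,w(t)}(\Omega)$.
\item[\textup{(EB)}] $A_{u(t)}\in\mathcal O_{\Gamma,\dot w(t)}$ for a.e.\ $t$, the power $P(t):=\langle\h_{A_{u(t)},\dot w(t)},u(t)\rangle$ is in $L^1(0,T)$, and for every $t$
\[
D(u(t))+\mu(A_{u(t)}\setminus A_0)=D(u(0))+\int_0^tP(\tau)\,d\tau.
\]
\end{itemize}
\end{defi}

\begin{teo}\label{thm:main}
Assume \eqref{eq:data}.
\begin{itemize}
\item[\textup{(a)}] There exists a map $u$ satisfying \textup{(CO)}, \textup{(ID)}, and \textup{(GS)}, such that $A_{u(t)}\subseteq A_{\tilde u(t)}$ for every $t$ and every map $\tilde u$ with these three properties.
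\item[\textup{(b)}] If \eqref{eq:safe} holds, then $u$ is a displacement energetic solution, and
\[
P(t)=\int_\Omega\nabla\dot{\overline w}(t)\cdot\nabla u(t)\,dx\qquad\text{for a.e.\ }t\in[0,T].
\]
\end{itemize}
\end{teo}

\begin{remark}
Part (b) contains the main result \cite[Theorem~2.7]{MRT}, and part (a) contains \cite[Theorem~2.9]{MRT}. The boundedness of $w$ and the positivity of $\kappa$ outside $A_0$, assumed there, are not needed. The proof also shows that $A_{u(t)}$ is $w(t)$-stable and that $u(t)=\h_{A_{u(t)},w(t)}$. Thus, in case (b), the open sets $A_{u(t)}$ solve \eqref{eq:intro}: they form a shape energetic solution in the terminology of \cite{MRT}. We make no claim on the energy balance without \eqref{eq:safe}, for which \cite[Proposition~2.10]{MRT} gives a conditional result.
\end{remark}

\section{Properties of stable sets}\label{sec:stable}

In this section $\eta\in H^1(\Omega)$ is non-negative. The following cutting lemma yields both the existence of the least evolution and its energy balance.

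\begin{lemma}\label{lem:cut}
Let $A$ be $\eta$-stable and let $\zeta\in H^1(\Omega)$ satisfy $\zeta\ge\eta$. Let $B$ be a set such that $\G(\zeta,B)$ is finite and
\[
\G(\zeta,B)\le\G(\zeta,Y\cup B)\qquad\text{for all }Y\subseteq A.
\]
Then $A\cap B$ is $\eta$-stable.
\end{lemma}

\begin{proof}
Let $X\supseteq A\cap B$ and put $Y:=X\cap A$, so that $Y\cap B=A\cap B$. By Lemma~\ref{lem:sub},
\begin{align*}
\G(\eta,A\cap B)+\G(\zeta,Y\cup B)&\le\G(\eta,Y)+\G(\zeta,B),\\
\G(\eta,Y)+\G(\eta,X\cup A)&\le\G(\eta,X)+\G(\eta,A).
\end{align*}
Using the hypothesis on $B$ in the first line and the stability of $A$ in the second, we get $\G(\eta,A\cap B)\le\G(\eta,Y)\le\G(\eta,X)$.
\end{proof}

\begin{lemma}\label{lem:cap}
A countable intersection of $\eta$-stable sets is $\eta$-stable.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cut} with $\zeta=\eta$ covers finite intersections, so it suffices to consider stable sets $A_n$ decreasing to $A$. For $X\supseteq A$ we have
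\[
\G(\eta,A_n)\le\G(\eta,X\cup A_n)\le\G(\eta,X)+\mu(A_n\setminus A).
\]
The last term tends to zero, and Lemma~\ref{lem:lsc} gives $\G(\eta,A)\le\G(\eta,X)$.
\end{proof}

We now express stability in terms of displacements, following \cite[Proposition~2.5]{MRT}.

\begin{lemma}\label{lem:dict}
Let $u\in H^1_{\Gamma,\eta}(\Omega)$ and $\{u>0\}\subseteq A$. Then
\begin{equation}\label{eq:GS}
D(u)\le D(v)+\mu(\{v>0\}\setminus A)\qquad\text{for all }v\in H^1_{\Gamma,\eta}(\Omega)
\end{equation}
if and only if $A$ is $\eta$-stable and $u=\h_{A,\eta}$.
\end{lemma}

\begin{proof}
For the ``if'' part, test stability with $X=A\cup\{v>0\}$ and note that $\E(\eta,X)\le D(v^+)\le D(v)$. Conversely, \eqref{eq:GS} with $v=u^+$ gives $D(u^-)=0$. Hence $u^-=0$ and $u\in H^1_{\Gamma,\eta}(\Omega,A)$. For $X\supseteq A$, the choice $v=\h_{X,\eta}$ then gives
\[
\E(\eta,A)\le D(u)\le\E(\eta,X)+\mu(X\setminus A).
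\]
So $A$ is stable, and the case $X=A$ shows that $u=\h_{A,\eta}$.
\end{proof}

The only regularity we need is continuity. We include the classical proof by harmonic replacement; compare \cite{AC,DT}.

\begin{lemma}\label{lem:cont}
Any $u\in H^1_{\Gamma,\eta}(\Omega)$ satisfying \eqref{eq:GS} has a representative in $C^0(\Omega)$.
\end{lemma}

\begin{proof}
Let $K:=\|\kappa\|_{L^\infty(\Omega)}$, fix $R>0$, and let $x\in\Omega$ satisfy $\operatorname{dist}(x,\partial\Omega)>R$. For $r\le R$, denote by $[f]_r$ the square root of the mean of $|\nabla f|^2$ on the ball $B_r(x)$. Let $v$ be the harmonic replacement of $u$ in $B_r(x)$. Then $D(u-v)=D(u)-D(v)\le K|B_r(x)|$ by \eqref{eq:GS}. Moreover $[v]_{r/2}\le[v]_r\le[u]_r$, since in that ball $|\nabla v|^2$ is subharmonic and $v$ minimises the Dirichlet energy. Therefore
\[
[u]_{r/2}\le[v]_{r/2}+[u-v]_{r/2}\le[u]_r+(2^{d+1}K)^{1/2}.
\]
For $r_k:=2^{-k}R$ this gives $[u]_{r_k}\le C(1+k)$, with $C$ independent of $x$ and $k$. By Poincar\'e's inequality, the means $u_k(x)$ of $u$ on $B_{r_k}(x)$ satisfy $|u_{k+1}(x)-u_k(x)|\le C'2^{-k}(1+k)$. So the continuous functions $u_k$ converge uniformly on $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>R\}$, and their limit equals $u$ at Lebesgue points. As $R$ is arbitrary, the lemma follows.
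\end{proof}

\section{Construction of the least energetic solution}\label{sec:constr}

Assume \eqref{eq:data}. A \emph{stable evolution} is a non-decreasing family of sets $S(t)$, $t\in[0,T]$, such that $S(0)=A_0$ and each $S(t)$ is $w(t)$-stable. Setting $S(t)=\Omega$ for $t>0$ gives an example. By Lemma~\ref{lem:cap}, the intersection of countably many stable evolutions, taken at each time, is again a stable evolution.

\begin{prop}\label{prop:least}
There is a stable evolution $A$ such that $A(t)\subseteq S(t)$ for every stable evolution $S$ and every $t\in[0,T]$.
\end{prop}

\begin{proof}
Fix $t$. By intersecting a minimising sequence we find a stable evolution $S^t$ which minimises the Lebesgue measure $|S(t)|$. For any stable evolution $S$, the intersection $S\cap S^t$ is a competitor, so $S^t(t)\subseteq S(t)$. Define $A(t):=S^t(t)$. This set is $w(t)$-stable, $A(0)=A_0$, and for $s\le t$ we have $A(s)\subseteq S^t(s)\subseteq S^t(t)=A(t)$.
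\end{proof}

From now on $A$ denotes this least stable evolution, and $u(t):=\h_{A(t),w(t)}$.

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Condition (ID) is clear, and (CO) follows from Lemmas~\ref{lem:dict} and~\ref{lem:cont}. For $s\le t$, the open set $\{u(s)>0\}$ is contained in $A(t)$ up to a null set. By Lindel\"of's theorem, countably many of these sets have the same union as all of them, whence $A_{u(t)}\subseteq A(t)$. Thus \eqref{eq:GS} for $u(t)$ and $A(t)$ implies (GS).

If $\tilde u$ satisfies (CO), (ID), and (GS), then $t\mapsto A_{\tilde u(t)}$ is a stable evolution by Lemma~\ref{lem:dict}. Hence $A_{u(t)}\subseteq A(t)\subseteq A_{\tilde u(t)}$, which proves (a). Taking $\tilde u=u$ we also obtain
\begin{equation}\label{eq:AuA}
A_{u(t)}=A(t)\qquad\text{for all }t\in[0,T].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(b)}
We first establish the second inequality in \eqref{eq:two}.

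\begin{prop}\label{prop:barrier}
Let $0\le s<t\le T$, and let $\zeta\in H^1(\Omega)$ satisfy $\zeta\ge w(r)$ for all $r\in[s,t]$. Then $\G(\zeta,A(t))\le\G(\zeta,A(s))$.
\end{prop}

\begin{proof}
Assume that the right-hand side is finite. By Lemma~\ref{lem:lsc}, the functional $\G(\zeta,\cdot)$ has a minimiser $B$ among the sets lying between $A(s)$ and $A(t)$. Consider the non-decreasing family
\[
S(r):=\begin{cases}A(r)\cap B&\text{if }r\le t,\\ A(r)&\text{if }r>t.\end{cases}
\]
It agrees with $A(r)$ unless $s<r\le t$, and for such $r$ it is $w(r)$-stable by Lemma~\ref{lem:cut}. So $S$ is a stable evolution, and the minimality of $A$ gives $A(t)\subseteq S(t)=B$. Thus $A(t)=B$, and the claim follows because $A(s)$ is a competitor for $B$.
\end{proof}

Now assume \eqref{eq:safe}. The functions $w$ and $\overline w$ have the same trace on $\Gamma$, and so do their time derivatives at almost every time. Replacing $w$ by $\overline w$ therefore changes neither $A$, nor $u$, nor condition (EB). We may thus suppose that $w(t)$, and hence $\dot w(t)$, vanishes outside $A_0$. Then $A_{u(t)}\in\mathcal O_{\Gamma,\dot w(t)}$ for a.e.\ $t$, and \eqref{eq:EL} and \eqref{eq:AuA} give $P(t)=\langle u(t),\dot w(t)\rangle$. In view of \eqref{eq:AuA}, the next proposition yields both the integrability of $P$ and the energy balance, and so completes the proof.

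\begin{prop}\label{prop:EB}
The function $e(t):=\G(w(t),A(t))=D(u(t))+\mu(A(t))$ is absolutely continuous on $[0,T]$, and $\dot e(t)=\langle u(t),\dot w(t)\rangle$ for a.e.\ $t$.
\end{prop}

\begin{proof}
Write $m(t):=\mu(A(t))$. Fix $s<t$ and set
\[
\ell:=\int_s^t\|\dot w(\tau)\|\,d\tau,\qquad z:=\int_s^t|\dot w(\tau)|\,d\tau,\qquad \zeta:=w(s)+z.
\]
Here $z$ is a Bochner integral in $H^1(\Omega)$. It is well defined and satisfies $\|z\|\le\ell$, because the map $v\mapsto|v|$ is continuous in $H^1(\Omega)$ and preserves the $L^2$ norms of $v$ and of $\nabla v$. Moreover, $z$ vanishes outside $A_0$, and $\zeta\ge w(r)$ for all $r\in[s,t]$.

We compare both $e(s)$ and $e(t)$ with $g:=\G(w(s),A(t))$. Let $h:=\h_{A(t),w(s)}$. By \eqref{eq:taylor} and Proposition~\ref{prop:barrier},
\[
g+\langle h,z\rangle\le\G(\zeta,A(t))\le\G(\zeta,A(s))\le e(s)+\langle u(s),z\rangle+\tfrac12\ell^2.
\]
The stability of $A(s)$ gives $e(s)\le g$, which by \eqref{eq:pyth} can be rewritten as $D(u(s)-h)\le m(t)-m(s)$. Hence
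\[
0\le g-e(s)\le\langle u(s)-h,z\rangle+\tfrac12\ell^2\le\ell\sqrt{2(m(t)-m(s))}+\tfrac12\ell^2.
\]
On the other hand, \eqref{eq:taylor} on the set $A(t)$, with $\eta=w(t)$ and increment $w(s)-w(t)$, gives
\[
0\le g-e(t)+\langle u(t),w(t)-w(s)\rangle\le\tfrac12\ell^2.
\]
Subtracting, we arrive at
\begin{equation}\label{eq:key}
\big|e(t)-e(s)-\langle u(t),w(t)-w(s)\rangle\big|\le\ell\sqrt{2(m(t)-m(s))}+\tfrac12\ell^2.
\end{equation}

The quantities $m$, $\ell$, and $\|u(t)\|\le\|w(t)\|$ are uniformly bounded. So \eqref{eq:key} implies $|e(t)-e(s)|\le C\int_s^t\|\dot w(\tau)\|\,d\tau$, and $e$ is absolutely continuous. At almost every $t$, the functions $e$, $w$, and $r\mapsto\int_0^r\|\dot w(\tau)\|\,d\tau$ are differentiable and the monotone function $m$ is continuous. For such $t$, the right-hand side of \eqref{eq:key} is $o(t-s)$ as $s\uparrow t$. Dividing by $t-s$, we conclude that $\dot e(t)=\langle u(t),\dot w(t)\rangle$.
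\end{proof}

\begin{remark}
The least evolution depends monotonically on the data. Let $(w',A_0')$ also satisfy \eqref{eq:data}, with $w\le w'$ and $A_0\subseteq A_0'$, and let $A'$ be its least stable evolution. By Lemma~\ref{lem:cut}, $A\cap A'$ is a stable evolution for $(w,A_0)$. Therefore $A(t)\subseteq A'(t)$ for all $t$.
\end{remark}

\end{document}
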